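# Searching Graphs via Checkable Gadgets: PSPACE-completeness of Connected Graph Searching

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that connected graph searching, introduced in 2002, is PSPACE-complete. The problem was known to be NP-hard, and its membership in NP was a long-standing question. We also prove that it is W[1]-hard parameterized by the number of searchers, and that optimal strategies can need exponentially many moves. All three results hold for edge, node, and mixed search. The reductions carry the idea of checkable gadgets from block-pushing puzzles over to graph searching: the searchers may abandon any gadget, but a final check forces them to repair it, and the last repair is possible only in a starting configuration.

## 1 Introduction

In ***graph searching*** [Par78], a team of searchers must clear a connected graph whose edges are all initially contaminated. In ***edge search***, a move places a searcher on a vertex, removes a searcher, or slides a searcher along an edge, which clears that edge. In ***node search***, there is no sliding, and an edge is cleared when both endpoints are occupied. ***Mixed search*** allows both ways of clearing. After each move, contamination spreads through all unoccupied vertices, so clear edges may be ***recontaminated***. Recontamination never saves searchers [LaP93, BS91], which places these problems in NP, and edge search is NP-complete [MHG+88].

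Barrière, Flocchini, Fraigniaud, and Santoro [BFFS02] added the requirement that the clear edges form a connected subgraph after every move. ***Connected Search*** asks, given $G$ and $k$, whether such a strategy clears $G$ with at most $k$ searchers. Yang, Dyer, and Alspach [YDA09] found that recontamination can help in this setting. Thus the usual proof of membership in NP fails, and whether the problem is in NP has remained open; see [BFF+12, Nis19]. Much more is known when recontamination is forbidden. The resulting parameter for node search, connected pathwidth, is at most one more than twice the pathwidth [Der12] and is fixed-parameter tractable [KPT22].

In this paper, we determine the complexity of the problem with recontamination allowed. To our knowledge, the best previous lower bound was NP-hardness.

**Theorem 1.1.** *For each of edge, node, and mixed search, Connected Search is PSPACE-complete, and is W[1]-hard parameterized by $k$. Moreover, there are arbitrarily large $N$-vertex graphs on which every connected strategy with the minimum number of searchers makes $2^{N^{\Omega(1)}}$ moves.*

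To see the difficulty, consider an attempt at an OR gadget. Attach a clique to the rest of the graph through two corridors, each of which takes many searchers to keep clear. While the clique is clear, connectivity forces the searchers to keep at least one corridor. But they can break this gadget whenever they like, by letting the clique be recontaminated. This is legal, and it even frees searchers.

Ani, Chung, Demaine, Diomidova, Hendrickson, and Lynch [ACD+22] overcame a similar obstacle in block-pushing puzzles with ***checkable gadgets***. Their gadgets can be broken, but the puzzle ends with a check that only unbroken gadgets pass. Discarding the plays that fail the check is called ***postselection***. We follow this plan. Their theorem concerns a single agent, so we need our own implementation. Our check is one large clique, whose clearing leaves too few searchers to guard a broken gadget. Our gadgets can also be repaired, but the last repair takes so many searchers that the others must be in a starting configuration. After that repair, every gadget behaves as intended.

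Several other ingredients have earlier sources. Cliques and products of cliques with paths are the building blocks of the example in [YDA09]. Our sweeps are a connected version of the crusades of Bienstock and Seymour [BS91]. Our intermediate problem is a form of the tape reconfiguration problem of Bousquet, Deschamps, Mary, Mouawad, and Pierron [BDM+25].

A position of the search has polynomial size, so Savitch's theorem puts Connected Search in PSPACE. The rest of the paper proves the lower bounds. Section 2 replaces strategies by sequences of vertex sets and states the known results we use. Section 3 develops checkable gadgets for graph searching. Section 4 proves PSPACE-hardness and the bound on the number of moves. Section 5 proves W[1]-hardness by changing only the tapes, and Section 6 lists open problems.

## 2 Search Framework

For a vertex set $S$, its ***boundary*** $\partial S$ is the set of vertices in $S$ that have a neighbor outside $S$. We will often use the following fact: if a clique meets $S$ but is not contained in $S$, then all its vertices in $S$ belong to $\partial S$.

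### 2.1 Sweeps

**Definition 2.1.** A ***sweep*** of $G$ is a sequence of nonempty vertex sets, each inducing a connected subgraph, that starts with a single vertex and ends with $V(G)$. Each step either adds one vertex or passes to a subset. The ***width*** is the largest boundary size of a set in the sequence. A sweep is ***gentle*** if each step adds one vertex or deletes one boundary vertex. It is ***rooted*** at $r$ if all its sets contain $r$.

The next lemma lets us treat all three search games together.

**Lemma 2.2.** *For each of edge, node, and mixed search on a connected graph with at least one edge:*

1. *a connected strategy with $k$ searchers yields a sweep of width at most $k+1$;*
2. *a gentle sweep of width $w$ yields a connected strategy with $w+2$ searchers.*

*Proof.* (1) Let $T_i$ be the set of endpoints of clear edges after move $i$, so $T_0=\emptyset$. A vertex of $\partial T_i$ touches both a clear and a contaminated edge, so it is occupied. A vertex of $T_{i+1}\setminus T_i$ is occupied just before or just after move $i+1$. Hence
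$$|\partial T_i\cup(T_{i+1}\setminus T_i)|\le k+1.$$

Take the last $i$ with $T_i\cap T_{i+1}=\emptyset$, and build $T_{i+1}$ one vertex at a time, keeping the set connected. For each later $i$, the set $T_i\cup T_{i+1}$ is connected. Grow $T_i$ to this union one vertex at a time, and then pass to $T_{i+1}$. The displayed inequality bounds the width.

(2) We maintain that the clear edges are exactly those of $G[S]$, and that the searchers stand on $\partial S$.

Suppose the sweep adds $v$. All neighbors of $v$ in $S$ are guarded. In node or mixed search, place a searcher on $v$. In edge search, send an extra searcher to $v$ from each of these neighbors in turn, keeping the first one on $v$ and removing the others. Then remove the guards that are no longer on the boundary.

Suppose the sweep deletes $v\in\partial S$. Guard all neighbors of $v$ in $S$, and then remove the guard from $v$. Since $v$ has a contaminated edge, exactly the clear edges at $v$ are recontaminated. The guards now stand on $\partial(S\setminus\{v\})$. Both procedures keep the clear edges connected and use at most $w+2$ searchers. ∎

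We can prescribe a root by doubling the graph.

**Lemma 2.3.** *Let $G$ consist of two copies of $G_0$ glued at a vertex $r$.*

1. *A sweep of $G$ of width $w$ yields a sweep of $G_0$, rooted at $r$, of width at most $w$.*
2. *A gentle sweep of $G_0$, rooted at $r$, of width $w$ yields a gentle sweep of $G$ of width at most $w+1$.*

*Proof.* (1) If all sets contain $r$, intersect them with either copy. Otherwise, the last set avoiding $r$ lies within one copy, and we intersect all later sets with the other copy. The resulting sets start with $\{r\}$. They are connected because $r$ is a cut vertex, and their boundaries in that copy are subsets of the original boundaries.

(2) Sweep one copy and then the other. The only possible extra boundary vertex is $r$. ∎

### 2.2 Known Hardness Results

The ***solution graph*** of a Boolean formula has the satisfying assignments as vertices, with two adjacent when they differ in one variable. Section 4 uses the following result.

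**Theorem 2.4** [GKMP09]. *Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether they are connected in the solution graph. There are 3-CNF formulas with $n$ variables whose solution graphs contain two vertices at finite distance $2^{\Omega(n)}$.*

Section 5 uses the standard starting point for parameterized hardness.

**Theorem 2.5** [DF95]. *Deciding whether a graph has a clique of size $\kappa$ is W[1]-complete parameterized by $\kappa$.*

## 3 Checkable Gadget Framework

We first describe an idealized problem in which gadgets cannot be broken. We then enforce its rules by postselection.

**Definition 3.1.** A ***network*** is a connected graph $H$ whose vertices are divided into an independent set $P$ of ***terminals*** and a set of ***connectors***. One terminal $o$ is the ***root***. A connector is ***inner*** if it is adjacent to $o$, and ***outer*** otherwise. A set $C$ of connectors is ***connecting*** if $H[P\cup C]$ is connected.

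The network also specifies a nonempty ***target*** set $B$ of inner connectors, and we put $t=|B|+2$. We require that:

1. every connector is adjacent to a terminal;
2. every outer connector $v$ has an inner neighbor, and we fix one such neighbor $\pi(v)$;
3. every connecting set of size at most $t$ that contains $B$ has at most one outer connector.

By the first condition, adding connectors to a connecting set keeps it connecting.

**Definition 3.2.** A ***solution*** of a network is a sequence of connecting sets, each of size at most $t$, in which every step adds or deletes one connector. The first set has size at most $t-3$, and the last contains $B$.

The ***cutwidth*** of a vertex ordering is the largest number of edges between a prefix and the remaining vertices. We assume that a network comes with an ordering of its connectors and a number $\Delta$. This number bounds both the degree in $H$ of every connector and the cutwidth of the ordering in $H-P$.

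**Theorem 3.3.** *Given a network, one can construct in polynomial time a graph $G$ and an integer $k=O(t|P|+t^2\Delta)$ with the following property. In each of the three search games, $G$ has a connected strategy with $k$ searchers if and only if the network has a solution.*

Section 3.1 builds the graph, and Section 3.2 shows how a vertex set encodes a set of connectors. Section 3.3 turns a solution into a sweep. Section 3.4 proves the converse by postselection.

### 3.1 Base Gadgets

Set
$$\nu=6\bigl(|P|+(t+2)\Delta\bigr),\qquad L=\nu+6,\qquad f=tL+\nu=(t+1)L-6.$$
Keeping a connector clear will cost $L$ searchers, and $\nu$ will cover all incidental costs. The graph $G_0$ has four kinds of parts.

**Terminal gadgets.** Each terminal $p$ becomes a clique $Q_p$ on $3L$ vertices, six of which form its ***port***. Fix a vertex $r\in Q_o$.

**Connector gadgets.** Let $v$ be a connector with neighbors $n_0,\dots,n_{d-1}$, where $n_0$ is a terminal. It becomes a ***strip*** with columns numbered $0,\dots,(d+2)L$.

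- Columns $0,\dots,dL$ form the ***front*** and have $L$ vertices each.
- The other $2L$ columns form the ***tail***. They have $L$ vertices each if $v$ is inner, and $2L$ each if $v$ is outer.
- Each column is a clique with vertices numbered $1,2,\dots$. Equally numbered vertices in consecutive columns are adjacent. They form disjoint paths, called ***rows***, which all end in the last column.
- The first six vertices of column $iL$ form the port for $n_i$.

**Links.** For each edge of $H$, join the two corresponding ports by a perfect matching. We call these matching edges ***link edges***. A terminal uses its one port for all its links.

**Gate and check.** The ***gate*** $Z$ is the union of the last columns of the strips of $B$, so $|Z|=(t-2)L$. Add new vertices and edges to extend $Z$ to a clique $F$ on $f$ vertices, called the ***check***. Join every vertex in the last column of every other strip to all of $Z$.

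```
   n0        n1        n2
   |         |         |
  [0]- ... -[L]- ... -[2L]- ... -[3L]-[3L+1]- ... -[5L]=== Z
  \____________ front ______________/ \_____ tail _____/
```

**Figure 1:** The strip of a degree-3 connector outside $B$. Each bracket is a column.

Finally, $G$ consists of two copies of $G_0$ glued at $r$, and $k=f+3$. Their sizes are as claimed in Theorem 3.3. Until the proof of that theorem, we work in $G_0$.

### 3.2 Reading a Set of Connectors

Let $S\subseteq V(G_0)$. A connector is ***held*** if $S$ meets $L$ consecutive columns of its strip. An outer connector is ***extended*** if $S$ meets all $2L$ columns of its tail. Define
$$C(S)=\{v: v\text{ is held}\}\cup\{\pi(v): v\text{ is extended}\}.$$
The second term accounts for shortcuts through the gate. Note that $S\subseteq S'$ implies $C(S)\subseteq C(S')$.

**Lemma 3.4.** *Suppose $Z\not\subseteq S$. Then the strips contain at least $L|C(S)|$ vertices of $\partial S$. The strips of connectors outside $B$ contain at least $L|C(S)\setminus B|$ of them.*

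*Proof.* Every vertex of $S$ in a last column is adjacent to a missing vertex of $Z$, so it lies in $\partial S$. Consequently, every row that meets $S$ contains a boundary vertex, namely its last vertex in $S$.

Consider $L$ consecutive columns that all meet $S$. If one of them is contained in $S$, then at least $L$ rows meet $S$. Otherwise each of these columns contains a boundary vertex. In both cases, the strip contains $L$ boundary vertices.

The same argument gives $2L$ boundary vertices in the strip of an extended connector $v$, which pays for both $v$ and $\pi(v)$. Extended connectors are outer and hence outside $B$, so both claims follow. ∎

**Lemma 3.5.** *If $S$ is connected and meets every $Q_p$, then $C(S)$ is connecting.*

*Proof.* Fix a terminal $p\ne o$. Follow a path in $G_0[S]$ from $Q_p$ to $Q_o$, and stop as soon as it reaches $Q_o$ or a last column. This path moves between gadgets only along link edges.

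Put $h_0=p$. If the path does not end in the gadget of $h_i$, let $h_{i+1}$ be the vertex of $H$ whose gadget it enters when it leaves that of $h_i$ for the last time. This defines a path $h_0,h_1,\dots$ in $H$.

Suppose $h_{i+1}$ is a connector. Our path enters its strip at the port for $h_i$ and never returns to the gadget of $h_i$. It therefore stays in the strip until it reaches another port or the last column. Each of these is at least $L$ columns away, so $h_{i+1}$ is held.

The path in $H$ ends at $o$, or at a connector $v$ whose last column was reached. If $v$ is inner, it is adjacent to $o$. If $v$ is outer, our path crossed its whole tail, so $\pi(v)\in C(S)$. Thus $p$ is connected to $o$ in $H[P\cup C(S)]$. Every connector has a terminal neighbor, so this graph is connected. ∎

### 3.3 The Intended Sweep

**Lemma 3.6.** *If the network has a solution, then $G_0$ has a gentle sweep, rooted at $r$, of width at most $f$.*

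*Proof.* Truncate the solution at its first set $C^*$ containing $B$, and call its first set $C_0$.

The ***body*** of a connector is its whole strip if it is inner, and its front if it is outer. Thus a body has $L$ rows and contains all the ports of the strip. If $C$ is connecting, then all terminal cliques together with the bodies of $C$ form a connected set.

Order each strip column by column, and each column by vertex number. Every nonempty prefix is connected and is linked to $Q_{n_0}$. Apart from link edges, only the last vertex of each row in the prefix can have an edge leaving the prefix.

We count separately the boundary vertices that have a link edge leaving the current set, and call them the ***overhead***. In the first three phases below, the overhead is at most $\nu$ and there are at most $tL$ other boundary vertices.

*Phase 1: clear the terminals.* Start at $r$ and add the rest of $Q_o$. Follow a spanning tree of $H[P\cup C_0]$ outward from $o$, adding one terminal clique or body at a time. Begin each at a vertex linked to its parent. For a body, fill that column, then the columns to its left, and then those to its right, taking each column in order of vertex number.

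Ignoring overhead, a finished clique contributes nothing to the boundary, and a finished body contributes at most $L$. The gadget in progress contributes at most $3L$ if it is a clique, and at most $2L$ if it is a body. Since $|C_0|\le t-3$, the total is at most $tL$. At most $t$ strips meet the current set, so the overhead is at most $6|P|+6t\Delta$.

*Phase 2: follow the solution.* To add a connector, add its body in order. To delete a connector, delete its body in reverse order. The set stays connected, because the smaller of the two connector sets is connecting and the partial body is linked to a terminal clique. At most $t$ strips meet the set, so the bounds of Phase 1 still hold.

Each deleted vertex is on the boundary. If it is not in a last column, the next vertex of its row is outside the set. If it is in a last column, it is adjacent to a missing vertex of $Z$, because the current connector set does not contain $B$.

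*Phase 3: clear the other strips.* The set now contains $Z$. By condition 3 of Definition 3.1, $C^*$ has at most one outer connector. If it has one, add that connector's tail in order. Then add the remaining strips one at a time, following the given ordering of the connectors.

Ignoring overhead, a finished strip has no boundary vertices outside $Z$, and the strip in progress has at most $2L$. The total is at most $(t-2)L+2L=tL$.

Terminal ports contribute at most $6|P|$ to the overhead. Any other overhead vertex comes from an edge of $H-P$ that is incident to $C^*$, is incident to the connector in progress, or crosses the current cut of the ordering. There are at most $(t+2)\Delta$ such edges, and each contributes at most six vertices. Hence the overhead is at most $\nu$.

*Phase 4: pass the check.* Add the vertices of $F\setminus Z$. The boundary is now contained in $F$, so it has size at most $f$. ∎

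### 3.4 Postselection

Call a terminal $p$ ***broken*** in $S$ if $Q_p\not\subseteq S$. We first show that the check detects every broken terminal.

**Lemma 3.7.** *Let $S$ be connected, with $r\in S$ and $|\partial S|\le f+4$. If $S$ contains all but exactly one vertex of $F$, then no terminal is broken in $S$.*

*Proof.* The $f-1$ vertices of $F\cap S$ are on the boundary. Hence $D=\partial S\setminus F$ has at most five vertices.

The graph $G_0-F$ is the union of the terminal cliques and the columns outside $F$. Each of these cliques has at least $L$ vertices. Consecutive columns, and linked ports, are joined by matchings of size at least six. Since $H$ is connected, $W=G_0-F-D$ is connected and meets each of these cliques.

A path in $S$ from $r$ to $F$ must cross the tail of some strip. It therefore has at least $2L-1>5$ vertices outside $F$, so $S$ meets $W$. No vertex of $W$ is on the boundary, and $W$ is connected, so $V(W)\subseteq S$. Each $Q_p$ thus contains a vertex of $S\setminus\partial S$, which implies $Q_p\subseteq S$. ∎

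We can now discard everything that happens before the last repair.

**Lemma 3.8.** *If $G_0$ has a sweep, rooted at $r$, of width at most $f+4$, then the network has a solution.*

*Proof.* Let the sweep be $S_0,S_1,\dots$. Its width is at most
$$f+4=(t+1)L-2. \tag{1}$$

Let $c$ be the first index with $F\subseteq S_{c+1}$. Then $S_c$ misses exactly one vertex of $F$, so by Lemma 3.7 no terminal is broken in $S_c$. Every terminal is broken in $S_0=\{r\}$. Let $i<c$ be the last index at which some terminal is broken.

The set $S_i$ misses exactly one vertex of $\bigcup_p Q_p$. It therefore has $3L-1$ boundary vertices in one terminal clique. Also, each of $S_i,\dots,S_c$ meets every $Q_p$.

We claim that $Z\not\subseteq S_i$. Otherwise, since $F\not\subseteq S_i$, all of $Z$ would be on the boundary. This would give
$$|\partial S_i|\ge (t-2)L+3L-1=(t+1)L-1,$$
contradicting (1).

Let $j\ge i$ be the first index with $Z\subseteq S_{j+1}$. Then $j\le c$, and none of $S_i,\dots,S_j$ contains $Z$. Put $C_\ell=C(S_\ell)$ for $i\le\ell\le j$. These sets are connecting by Lemma 3.5. Lemma 3.4 and (1) give three bounds:

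- For every $\ell$, we have $L|C_\ell|\le(t+1)L-2$, so $|C_\ell|\le t$.
- At time $i$, we have $L|C_i|+3L-1\le(t+1)L-2$, so $|C_i|\le t-3$.
- At time $j$, exactly one vertex of $Z$ is missing, and the others are boundary vertices in the strips of $B$. Thus $(t-2)L-1+L|C_j\setminus B|\le(t+1)L-2$, so $|C_j\setminus B|\le2$.

In the sequence $C_i,\dots,C_j,C_j\cup B$, all sets have size at most $t$, and consecutive sets are comparable under inclusion. Refine each step into single additions or single deletions. Every intermediate set contains a connecting set, so the result is a solution. ∎

*Proof of Theorem 3.3.* If the network has a solution, Lemmas 3.6 and 2.3 give a gentle sweep of $G$ of width at most $f+1$. Lemma 2.2 turns it into a connected strategy with $f+3=k$ searchers.

Conversely, a connected strategy with $k$ searchers gives, by Lemmas 2.2 and 2.3, a sweep of $G_0$ rooted at $r$ and of width at most $f+4$. Lemma 3.8 then gives a solution. ∎

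## 4 Connected Search is PSPACE-complete

We reach networks through the following problem, which we will reuse in Section 5.

**Definition 4.1.** A ***tape system*** consists of disjoint connected graphs $\Gamma_1,\dots,\Gamma_s$, called ***tapes***, each with at least one edge, and $m$ sets of their vertices, called ***constraints***. Tape vertices are called ***cells***.

A ***configuration*** contains one cell from each tape, called its ***head***. It is ***valid*** if it meets every constraint. A move slides one head along an edge. The system specifies valid configurations $\alpha=\{a_1,\dots,a_s\}$ and $\beta=\{b_1,\dots,b_s\}$, with $a_i,b_i\in V(\Gamma_i)$. It is ***solvable*** if moves through valid configurations lead from $\alpha$ to $\beta$.

**Lemma 4.2.** *Given a tape system with orderings of its tapes of cutwidth $O(1)$, one can construct in polynomial time a network that has a solution if and only if the system is solvable. The network has $t=O(s)$ and $|P|,\Delta=O(s+m)$.*

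*Proof.* First add three new tapes, each a single edge $\sigma_h\sigma'_h$, whose head starts at $\sigma_h$ and must end at $\sigma'_h$. Add the constraint $\{\sigma'_h,a_i\}$ for each new tape $h$ and each original tape $i$. Solvability is unchanged, since the new heads can be moved first. Using $s,m,\alpha,\beta$ for the enlarged system, we have:

- **(P1)** $\alpha$ and $\beta$ differ on at least three tapes.
- **(P2)** A valid configuration that differs from $\alpha$ on exactly one tape is one move from $\alpha$. Indeed, that tape must be a new one.

*The network.* The inner connectors are the cells, together with new vertices $g_1,\dots,g_s,\mathsf{run},\mathsf{done},y_1,y_2$. The outer connectors are the tape edges, each adjacent to its two endpoints. Define $2s+1$ disjoint ***groups*** of connectors:
$$V(\Gamma_i),\qquad E(\Gamma_i)\cup\{g_i\}\qquad(1\le i\le s),\qquad \{\mathsf{run},\mathsf{done}\}.$$
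Besides the root, create one terminal for each of the following sets, adjacent to exactly its members:

1. each group;
2. each constraint;
3. $E(\Gamma_i)\cup\{\mathsf{done}\}$, for each $i$;
4. $\{\mathsf{run},b_i\}$, for each $i$;
5. $\{y_h,a_i\}$, for $h\in\{1,2\}$ and each $i$.

Let $B=\beta\cup\{g_1,\dots,g_s,\mathsf{done},y_1\}$, so that $t=2s+4$.

The graph is connected, and conditions 1 and 2 of Definition 3.1 are immediate. Every connecting set meets each listed set. In particular, it contains $\alpha$ or contains both $y_1$ and $y_2$. By (P1), a connecting superset of $B$ of size at most $|B|+2$ must therefore contain $y_2$. This proves condition 3.

Order the connectors tape by tape, placing each tape edge just after its earlier endpoint, and put the new vertices last. This ordering has cutwidth $O(1)$. The tapes have bounded degree, so the bounds on $|P|$ and $\Delta$ follow.

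*From moves to a solution.* Start with $\alpha$, the connector $\mathsf{run}$, and one edge incident to each head. This set is connecting and has size $2s+1=t-3$. Add $y_1$ and $y_2$.

To slide a head from $u$ to $v$ along an edge $e$, first switch to $e$ if necessary, by adding $e$ and deleting the previous edge of that tape. Then add $v$ and delete $u$.

On reaching $\beta$, add $\mathsf{done}$ and delete $\mathsf{run}$. Finally, for each $i$ in turn, add $g_i$ and delete the edge of $\Gamma_i$. All these sets are connecting and have size at most $t$, and the last contains $B$.

*From a solution to moves.* The first set has at most $2s+1$ members and meets every group, so it contains neither $y_1$ nor $y_2$. The last set contains $B\cup\{y_2\}$, which is itself connecting. We may assume it equals $B\cup\{y_2\}$.

Discard everything up to and including the last set that misses $y_1$ or $y_2$. That set contains $\alpha$, and hence so does the first remaining set.

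Each remaining set contains $y_1$, $y_2$, a member of every group, and at most one further connector. Call it ***tight*** if there is no further connector. Tight and nontight sets alternate, and consecutive tight sets differ in at most one group. The cells of a tight set form a valid configuration. The first such configuration differs from $\alpha$ on at most one tape, so it is reachable by (P2).

Consider a tight set that does not contain $\mathsf{done}$. By the terminals of type 3, it contains an edge $e$ of each tape $\Gamma_i$, and therefore does not contain $g_i$. The two terminals adjacent to $e$ have no other neighbor in the set. Connectivity thus requires the head of $\Gamma_i$ to be an endpoint of $e$.

Suppose two consecutive tight sets without $\mathsf{done}$ have different heads on $\Gamma_i$. They contain the same edge $e$ of $\Gamma_i$, so the change is a legal move along $e$.

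A tight set containing $\mathsf{done}$ has configuration $\beta$, by the terminals of type 4. The last set is of this kind, and by (P1) the first tight set is not. Take the earliest tight set containing $\mathsf{done}$. The preceding tight set differs only in the group $\{\mathsf{run},\mathsf{done}\}$, so its configuration is also $\beta$. We have reached this configuration from $\alpha$ by legal moves. ∎

**Theorem 4.3.** *Connected Search is PSPACE-complete. There are arbitrarily large $N$-vertex graphs on which every connected strategy with the minimum number of searchers makes $2^{N^{\Omega(1)}}$ moves.*

*Proof.* Given a 3-CNF formula, create a tape for each variable, consisting of one edge between its two literals. Take the clauses as constraints. Valid configurations are then satisfying assignments, and a move flips one variable. PSPACE-hardness follows from Theorem 2.4, Lemma 4.2, and Theorem 3.3.

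For the second claim, apply the reduction to two assignments at finite distance $2^{\Omega(n)}$, given by Theorem 2.4. The resulting graph has $N=n^{O(1)}$ vertices and can be cleared with $k$ searchers.

Take any connected strategy with at most $k$ searchers and $M$ moves. Lemmas 2.2 and 2.3 give a sweep with $O(kM)$ steps. Lemma 3.8 gives a network solution with $O(tkM)$ steps, and Lemma 4.2 gives $O(tkM)$ variable flips. Hence $M\ge 2^{\Omega(n)}/n^{O(1)}=2^{N^{\Omega(1)}}$. ∎

## 5 Connected Search is W[1]-hard

The number of searchers in our reduction depends on the numbers of tapes and constraints, but not on the lengths of the tapes. We now exploit this by using a few long tapes. Parameterized hardness of tape reconfiguration, and the use of residues to synchronize heads, are due to [BDM+25]. We give a direct construction with the bounded cutwidth that Lemma 4.2 needs.

**Lemma 5.1.** *Given a graph $J$ and an integer $\kappa$, one can construct in polynomial time a tape system that is solvable if and only if $J$ has a clique of size $\kappa$. It has $\kappa+1$ tapes, with orderings of cutwidth at most $3$, and $7\kappa$ constraints.*

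*Proof.* We may assume that $V(J)=\{1,\dots,n\}$, that $J$ has an edge, and that $2\le\kappa\le n$. For each $h\le\kappa$, create a ***value tape***, a path with cells $0,\dots,3n$. Write $x_h$ for its head, which starts and must end at $0$.

The remaining tape is the ***control tape***. It has a ladder for each pair $i<j$ in $\{1,\dots,\kappa\}$. A ladder consists of a left rail and a right rail, which are paths, joined by rungs, which are also paths. There is one rung for each ordered pair $(u,w)$ with $uw\in E(J)$.

Chain the ladders by joining the last cell of each right rail to the first cell of the next left rail. Attach a cell $\mathsf{start}$ before the first ladder and a cell $\mathsf{end}$ after the last. The control head must travel from $\mathsf{start}$ to $\mathsf{end}$. Listing the cells rung by rung, from left to right, gives cutwidth at most $3$.

Each ladder cell $c$ has an ***offset*** $d(c)\in(\frac12\mathbb Z)^\kappa$, which is zero on the rails. Along rung $(u,w)$ of ladder $(i,j)$, the offset changes by $\frac12$ in one coordinate per step. First $d_i$ decreases to $-3u$, and then $d_j$ decreases to $-3w$. The cell reached at this point is the ***test cell***. The rest of the rung retraces these offsets back to zero.

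A configuration is valid whenever the control head is at $\mathsf{start}$ or $\mathsf{end}$. When it is at a ladder cell $c$, we require that:

1. for each $h$, the number $x_h-d_h(c)$ is within $\frac12$ of a multiple of $3$;
2. if $c$ is a test cell of ladder $(i,j)$, then $x_i=x_j=0$.

These rules take $7\kappa$ constraints. For rule 1, fix $h$ and one of the six half-integer residues $\rho$ modulo $3$. The constraint contains all control cells except the ladder cells with $d_h\equiv\rho$. It also contains the cells $x$ of value tape $h$ for which $x-\rho$ is within $\frac12$ of a multiple of $3$. For rule 2, fix $h$. The constraint contains cell $0$ of value tape $h$, and all control cells except the test cells of ladders involving $h$.

Suppose $v_1,\dots,v_\kappa$ form a clique. At $\mathsf{start}$, move each $x_h$ to $3v_h$. Cross each ladder $(i,j)$ by rung $(v_i,v_j)$, maintaining $x_h=3v_h+d_h$ whenever the offset is integral. To do this, move the affected value head by one step while the control head is at the intervening half-integral offset. The value heads stay within their tapes, and both rules hold throughout. At $\mathsf{end}$, return the value heads to $0$.

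Conversely, suppose the system is solvable. Consider the moves after the last visit to $\mathsf{start}$ and before the next visit to $\mathsf{end}$. Rule 1 determines integers $v_h$ with
$$|x_h-d_h(c)-3v_h|\le\tfrac12.$$
A move changes $x_h-d_h(c)$ by at most $1$, while the intervals for different values of $v_h$ are at least $2$ apart. So each $v_h$ is constant during these moves.

The control head must cross every ladder $(i,j)$, and so visits the test cell of some rung $(u,w)$. There, rule 2 gives $v_i=u$ and $v_j=w$. Hence $v_iv_j\in E(J)$ for all $i<j$, and $v_1,\dots,v_\kappa$ form a clique. ∎

**Theorem 5.2.** *Connected Search is W[1]-hard parameterized by the number of searchers.*

*Proof.* Lemmas 5.1 and 4.2 give a network with $t,|P|,\Delta=O(\kappa)$. Theorem 3.3 gives an equivalent instance of Connected Search with $k=O(\kappa^3)$. All steps take polynomial time, so the claim follows from Theorem 2.5. ∎

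Theorems 4.3 and 5.2 hold for all three search games, because Theorem 3.3 does. This completes the proof of Theorem 1.1.

## 6 Open Problems

Table 1 compares our results with the situation when recontamination is forbidden.

| Connected node search | $k$ in the input | Parameterized by $k$ |
|---|---|---|
| Without recontamination | in NP | FPT [KPT22] |
| With recontamination | **PSPACE-complete** [§4] | **W[1]-hard** [§5] |

**Table 1:** The effect of recontamination on connected search.

We leave open whether Connected Search is solvable in polynomial time for every fixed $k$, and where exactly it lies among the parameterized classes. Our graphs contain large cliques, so the complexity on planar graphs and on graphs of bounded degree also remains open.

Another question concerns approximation. By Dereniowski's bound [Der12], forbidding recontamination costs at most a factor of $2$, up to an additive constant. Thus approximations of that quality have short certificates. Is it PSPACE-hard to approximate the optimum within some smaller constant factor? Our check charges only six searchers for a broken terminal. A check whose penalty is a constant fraction of the team would be a first step.

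## References

[ACD+22] H. Ani, L. Chung, E. D. Demaine, J. Diomidova, D. Hendrickson, and J. Lynch. Pushing blocks via checkable gadgets: PSPACE-completeness of Push-1F and Block/Box Dude. *FUN*, 2022. Full version arXiv:2412.20079.

[BDM+25] N. Bousquet, Q. Deschamps, A. Mary, A. E. Mouawad, and T. Pierron. The tape reconfiguration problem and its consequences for dominating set reconfiguration. *ESA*, 2025.

[BFF+12] L. Barrière, P. Flocchini, F. V. Fomin, P. Fraigniaud, N. Nisse, N. Santoro, and D. M. Thilikos. Connected graph searching. *Information and Computation* 219, 2012.

[BFFS02] L. Barrière, P. Flocchini, P. Fraigniaud, and N. Santoro. Capture of an intruder by mobile agents. *SPAA*, 2002.

[BS91] D. Bienstock and P. Seymour. Monotonicity in graph searching. *Journal of Algorithms* 12, 1991.

[Der12] D. Dereniowski. From pathwidth to connected pathwidth. *SIAM Journal on Discrete Mathematics* 26, 2012.

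[DF95] R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141, 1995.

[GKMP09] P. Gopalan, P. G. Kolaitis, E. Maneva, and C. H. Papadimitriou. The connectivity of Boolean satisfiability: Computational and structural dichotomies. *SIAM Journal on Computing* 38, 2009.

[KPT22] M. M. Kanté, C. Paul, and D. M. Thilikos. A linear fixed parameter tractable algorithm for connected pathwidth. *SIAM Journal on Discrete Mathematics* 36, 2022.

[LaP93] A. S. LaPaugh. Recontamination does not help to search a graph. *Journal of the ACM* 40, 1993.

[MHG+88] N. Megiddo, S. L. Hakimi, M. R. Garey, D. S. Johnson, and C. H. Papadimitriou. The complexity of searching a graph. *Journal of the ACM* 35, 1988.

[Nis19] N. Nisse. Network decontamination. In *Distributed Computing by Mobile Entities*, LNCS 11340, 2019.

[Par78] T. D. Parsons. Pursuit-evasion in a graph. In *Theory and Applications of Graphs*, Lecture Notes in Mathematics 642, 1978.

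[YDA09] B. Yang, D. Dyer, and B. Alspach. Sweeping graphs with large clique number. *Discrete Mathematics* 309, 2009.
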